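# Long-horizon Bernoulli bandits open with the least-failures rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Berry's long-horizon conjecture for the undiscounted Bayesian two-armed Bernoulli bandit: if the priors have mass near 1, then at all sufficiently long horizons the arm with fewer failures is the only optimal first pull. No regularity of the priors is assumed. For priors with power tails, including all beta priors, we prove the least-failures rule for any number of arms and find the exact order of the loss from one wrong pull.

## 1. The problem and the results

There are $k$ Bernoulli arms, whose success probabilities $\theta_i$ have independent priors. We make $n$ sequential pulls and maximize the expected number of successes. Let $V_n$ be the optimal value, and $V_n^i$ the best value among policies that start with arm $i$. Arm $i$ is *optimal* if $V_n^i=V_n$.

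Berry [1] studied two arms with priors proportional to
$$\theta^{s_i}(1-\theta)^{f_i}\,\mu(d\theta),\qquad i=1,2. \tag{1}$$
Here $\mu$ is an arbitrary measure on $[0,1]$, and the real numbers $s_i,f_i$ are effective counts of successes and failures. We paraphrase his conjecture as follows: if $\mu$ has mass near 1, then for large $n$ the arm with fewer failures is preferred, whatever the numbers of successes.

### Previous results

- Berry [1] proved that, with two independent arms, an optimal arm remains optimal after a success. He also gave sufficient conditions for optimality, such as $s_1\ge s_2$ together with $f_1\le f_2$.
- Kelly [2] proved the analogue for *geometric discounting*, for arms with a common prior satisfying a regularity condition. As the discount factor tends to 1, the optimal policy tends to the **least-failures rule**: pull an arm with the fewest failures, and among those one with the most successes. Discounted bandits are solved by the Gittins index theorem, which does not hold at a finite horizon.
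- At finite horizons, asymptotics are known for the Bayes regret [3] and for the problem with one known arm [4]. Yu [5] proved monotonicity of the value in the prior mean and the prior weight. These results do not identify the optimal pull between two unknown arms.

I know of no earlier proof of the finite-horizon statement, even for two beta priors.

### New results

**Theorem 1.** *Let two arms have the priors (1), where $\mu((1-\varepsilon,1))>0$ for every $\varepsilon>0$. If $f_1<f_2$, then $V_n^1>V_n^2$ for all sufficiently large $n$.*

**Theorem 2.** *Let $k\ge2$, and suppose that $\mathbb P(1-\theta_i\le\varepsilon)\sim C_i\varepsilon^{b_i}$ as $\varepsilon\downarrow0$, with $b_i,C_i>0$. Put $b=\min_i b_i$. Call an arm a leader if it maximizes $C_i$ among the arms with $b_i=b$. If arm $i$ is not a leader, then*
$$V_n-V_n^i\asymp n^{-b/(b_i+1)}\qquad(n\to\infty).$$
*In particular, for large $n$ only leaders are optimal.*

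For $\mathrm{Beta}(a_i,b_i)$ priors, the leaders minimize $b_i$ and then maximize $a_i$. More generally, suppose the arms have a common prior $\mu$ with tail $\sim C\varepsilon^{b}$. After $s$ successes and $f$ failures, the posterior tail has exponent $b+f$ and constant
$$\frac{Cb}{(b+f)\int\theta^s(1-\theta)^f\,d\mu},$$
which increases strictly in $s$. There are finitely many histories of bounded length, so we obtain the finite-horizon counterpart of Kelly's theorem.

**Corollary.** *For any number of arms with such a common prior, and any $t$, every optimal policy follows the least-failures rule in its first $t$ pulls once $n$ is large enough.*

### Method

Hart and Rinott [6] study a posterior probability under a law other than the one used to compute it. Their key observation is that the posterior of a hypothesis is, up to a constant, a likelihood ratio. This gives likelihood-ratio comparisons. It also identifies the expected posterior of a false hypothesis with an expected *product* of two posteriors, which decays exponentially.

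A bound on such a product is one step in showing, uniformly in the priors, that a mediocre arm is abandoned except with exponentially small probability (Lemma 4). We then evaluate the optimal continuation rule of one arm under a likelihood-ratio tilt of its prior (Lemma 6). This compares the two arms at slightly different horizons, without any estimate of the value function.

Lemmas 1 and 2 adapt Berry's interchange and monotonicity arguments from single pulls to whole success runs. The success-run tests used for Theorem 2 are in the spirit of [7].

## 2. Conventions

Each arm has an infinite *tape* of outcomes $S,F$, conditionally i.i.d. given its parameter. A pull reads the next entry. Optimal policies can be taken deterministic, and randomization does not raise $V_n$.

After some preliminary pulls, to *replay* a policy $\pi$ means the following. Run $\pi$ from its beginning on the same tapes, make a real pull only when it requests an unread entry, and stop after $n$ real pulls in total. If $\pi$ reads all the preliminary entries, the two policies read exactly the same entries.

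For a prior $p$ and a word $z$ of outcomes, let $P_\theta(z)$ be the likelihood, $p(z)=\int P_\theta(z)\,dp$, and $p^z$ the posterior. Posteriors are computed letter by letter, and a point mass is left unchanged by an impossible letter. Put $m_h(p)=\int\theta^h\,dp$.

Write $p\preceq p'$ for the likelihood-ratio order: there are densities $f,f'$ with respect to a common measure such that $f(x)f'(y)\ge f(y)f'(x)$ for $x<y$. We use these standard facts:

- If $p\preceq p'$, then $m_1(p)\le m_1(p')$ and $p^z\preceq p'^z$.
- $p^F\preceq p$ and $p^F\preceq p^S$.

Constants $c,C,\gamma>0$ do not depend on the horizon and may change from line to line.

## 3. A recursion over success runs

Sections 3–5 concern two arms. For priors $p,q$, define $A_0(p,q)=1$ and
$$\begin{aligned}
\delta_h(p,q)&=A_h(p,q)-A_h(q,p),\\
A_h(p,q)&=p(S)\,A_{h-1}(p^S,q)+p(F)\,\delta_{h-1}(p^F,q)^+ .
\end{aligned}\tag{2}$$
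By induction,
$$m_h(p)\le A_h(p,q)\le1,\qquad A_{h+d}(p,q)\ge m_d(p)\,A_h(p^{S^d},q). \tag{3}$$

**Lemma 1.** *At horizon $h\ge1$, the arm with prior $p$ is optimal against the arm with prior $q$ if and only if $\delta_h(p,q)\ge0$.*

*Proof.* Let $U_h(p,q)$ be the value of pulling the $p$-arm until its first failure, or until the horizon, and then continuing optimally. By Berry's stay-on-a-winner theorem, quoted in Section 1, the $p$-arm is optimal exactly when $V_h=U_h(p,q)$. In particular $V_h=\max\{U_h(p,q),U_h(q,p)\}$. It therefore suffices to prove
$$U_h(p,q)-U_h(q,p)=\delta_h(p,q).$$
This holds for $h=0$, and we use induction.

Let $W(p,q)$ be the value of running the $p$-arm to its first failure, then the $q$-arm to its first failure, and then continuing optimally. With $w_i=S^{i-1}F$, the induction hypothesis and iteration of (2) give
$$U_h(p,q)-W(p,q)=\sum_{i=1}^h p(w_i)\,\delta_{h-i}(p^{w_i},q)^+=A_h(p,q)-m_h(p).$$

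Let $G,G'$ be the positions of the first failures on the two tapes. If $G+G'\le h$, both orders give the same reward and the same state. Otherwise they incur $1\{G\le h\}$ and $1\{G'\le h\}$ failures, respectively. Hence $W(p,q)-W(q,p)=m_h(p)-m_h(q)$, and the claim follows. ∎

**Lemma 2.** *In the order $\preceq$, $A_h(p,q)$ is nondecreasing in $p$ and nonincreasing in $q$.*

*Proof.* Use induction in (2). Both $A_{h-1}(p^S,q)$ and $\delta_{h-1}(p^F,q)^+$ have the stated monotonicity. Moreover,
$$\delta_{h-1}(p^F,q)^+\le A_{h-1}(p^F,q)\le A_{h-1}(p^S,q),$$
and the weight $p(S)$ of the larger term is nondecreasing in $p$. ∎

A *rule* of horizon $h$ is a set $\mathcal T$ of words of length at most $h$. It must contain the empty word, and be closed under taking prefixes and under appending $S$ up to length $h$. Let $\mathcal T^F$ be its words that end in $F$. Expanding the positive parts in (2) gives
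$$A_h(p,q)=\max_{\mathcal T}\Big\{\sum_{z\in\mathcal T,\ |z|=h}p(z)-\sum_{z\in\mathcal T^F}p(z)\,A_{h-|z|}(q,p^z)\Big\}. \tag{4}$$
The maximum is attained by the rule $\mathcal T_h(p,q)$ consisting of the words for which every prefix $y$ ending in $F$ satisfies $\delta_{h-|y|}(p^y,q)>0$. A tape *survives* a rule to time $t$ if its first $t$ entries form a word of the rule.

## 4. Mediocre arms are abandoned

**Lemma 3.** *Let two arms have parameters $\rho,\lambda$, and fix $\ell\in(0,1)$. Let $T$ maximize $v=\mathbb E[(\rho-\ell)T]$ over stopping times $0\le T\le h$ of the first tape, and suppose $v>0$. Then*
$$v\le h\,\mathbb E[\rho-\ell;\,T=h]. \tag{5}$$
*If the second arm is optimal at horizon $h$, then also*
$$\mathbb P(T=h)\,\mathbb E(\ell-\lambda)^+\le \mathbb ET\cdot\mathbb E(\lambda-\ell)^+ . \tag{6}$$

*Proof.* For $j<h$ we have $\mathbb E[\rho-\ell;T=j]\le0$, since otherwise $T+1\{T=j\}$ would be better than $T$. Hence $\mathbb E[\rho-\ell;T>j]\le\mathbb E[\rho-\ell;T=h]$. Summing over $0\le j<h$ gives (5).

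Let $\pi$ be an optimal policy that starts with the second arm. Let $N\le h-1$ be its number of pulls of the first arm. The policy that pulls the first arm $T$ times and then replays $\pi$ pulls that arm $\max(T,N)$ times. Optimality of $\pi$ gives
$$\mathbb E[(\rho-\lambda)(T-N)^+]\le0 .$$
Given the second tape, $\min(T,N)$ is a stopping time of the first tape. Optimality of $T$ therefore gives $\mathbb E[(\rho-\ell)(T-N)^+]\ge0$. Subtracting,
$$\mathbb E[(\ell-\lambda)(T-N)^+]\le0.$$
Now (6) follows from $1\{T=h\}\le(T-N)^+\le T$ and the independence of $T$ and $\lambda$. ∎

**Lemma 4.** *For each $a\in(0,1)$ there are $a^*\in(a,1)$ and $K,C,\gamma>0$, depending only on $a$, with the following property. If $h\,q([a^*,1])\ge K$, then an arm with any prior $p$ satisfies*
$$\mathbb P\big(\theta\le a,\ \text{its tape survives }\mathcal T_h(p,q)\text{ to time }\lfloor h/4\rfloor\big)\le Ce^{-\gamma h}.$$

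*Proof.* Put $\ell=(1+a)/2$, $a^*=(1+\ell)/2$ and $K=16/(1-\ell)$. Let $h/2\le h'\le h$.

Sample the $q$-arm, with parameter $\rho$, until its failure frequency first exceeds $1-\ell$, or until time $h'$. Call this time $T_0$. The number of failures at $T_0$ is at most $(1-\ell)T_0+1$, so Wald's identity gives $\mathbb E[(\rho-\ell)T_0\mid\rho]\ge-1$.

If $\rho\ge a^*$, the failure frequency ever exceeds $1-\ell$ with probability at most $(1-\rho)/(1-\ell)\le\frac12$. This is the maximal inequality for the reverse martingale of sample means. Therefore
$$\mathbb E[(\rho-\ell)T_0]\ge-1+\tfrac14(1-\ell)\,h'\,q([a^*,1])\ge1 .$$
Apply Lemma 3 at horizon $h'$, with the $q$-arm first. By (5), $\mathbb P(T=h')\ge1/h$. By (6), every prior $p'$ with $\delta_{h'}(p',q)>0$ satisfies
$$(\ell-a)\,p'([0,a])\le h^2\,p'((\ell,1]). \tag{7}$$

Now let $Y_t$ and $Z_t$ be the posterior probabilities of $[0,a]$ and $(\ell,1]$ after $t$ outcomes of the $p$-arm. As in [6, Proposition 3], $\mathbb E[Y_tZ_t]=\mathbb E[Z_t;\theta\le a]$ is an expected posterior of a false hypothesis. We need its exponential decay uniformly in $p$. Let $B_t$ be the event that the success frequency is at least $(a+\ell)/2$. By Hoeffding's inequality,
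$$\begin{aligned}
\mathbb E[Y_tZ_t]&\le\mathbb E[Y_t;B_t]+\mathbb E[Z_t;B_t^c]\\
&=\mathbb P(\theta\le a,B_t)+\mathbb P(\theta>\ell,B_t^c)\le e^{-t(\ell-a)^2/2}.
\end{aligned}$$
For the event $\Gamma_t=\{(\ell-a)Y_t\le h^2Z_t\}$, Cauchy–Schwarz gives
$$\mathbb P(\theta\le a,\Gamma_t)=\mathbb E[Y_t;\Gamma_t]\le\Big(\frac{h^2\,\mathbb E[Y_tZ_t]}{\ell-a}\Big)^{1/2}.$$

Given $\theta\le a$, the probability of no failure at the times in $(h/8,h/4]$ is at most $a^{h/8-1}$. If the tape fails at such a time $t$ and survives, then (7) shows that $\Gamma_t$ occurs. A union bound over $t$ completes the proof. ∎

**Lemma 5.** *Fix a prior $R$ with $1\in\operatorname{supp}R$, numbers $0<a<a^*<1$, and $K>0$. For all large $h$, uniformly in $p$,*
$$m_1(p)<a\ \text{ and }\ \delta_h(p,R)>0\quad\Longrightarrow\quad h\,p([a^*,1])\ge K .$$

*Proof.* Choose $\ell\in(a^*,1)$, not an atom of $R$, with $\ell-a\ge2K(1-\ell)$. Apply Lemma 3 with $\rho\sim R$.

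One possible stopping time samples $\lceil\sqrt h\rceil$ times and continues to the end exactly when the success frequency exceeds $\ell$. This shows that $v/h\to\mathbb E(\rho-\ell)^+>0$.

For any $[0,1]$-valued random variable $\zeta$,
$$\mathbb E(\rho-\ell)^+-\mathbb E[(\rho-\ell)\zeta]=\mathbb E\big[\,|\rho-\ell|\cdot|\zeta-1\{\rho>\ell\}|\,\big].$$
The left side tends to 0 for $\zeta=T/h$, and by (5) also for $\zeta=1\{T=h\}$. Both variables therefore converge in probability to $1\{\rho>\ell\}$. Since $R((\ell,1])>0$, we get $h\,\mathbb P(T=h)/\mathbb ET\to1$.

The time $T$ does not depend on $p$. For large $h$, (6) thus gives $(\ell-a)/2\le h(1-\ell)\,p([a^*,1])$. ∎

## 5. Proof of Theorem 1

We prove more: $\delta_n(R,L)>0$ for all large $n$ whenever the priors $R,L$ satisfy

1. $1\in\operatorname{supp}R$;
2. $L\preceq R^{S^t}$ for some integer $t\ge0$;
3. $\liminf_{j\to\infty}m_j(L)/m_j(R)=0$.

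By Lemma 1, the $R$-arm is then the only optimal arm.

The priors $R,L$ of arms 1 and 2 in Theorem 1 satisfy these conditions. Condition 1 is immediate, and condition 2 holds for $t\ge s_2-s_1$. For condition 3, fix an integer $u\ge\max(0,s_1-s_2)$. Since $m_j(R)\ge m_{j-u}(R)\,m_u(R)$, for $j>u$ we have
$$\frac{m_j(L)}{m_j(R)}\le C\int(1-\theta)^{f_2-f_1}\,dR^{S^{j-u}}.$$
This tends to 0, because $R^{S^{j-u}}$ converges weakly to the point mass at 1.

### Choice of constants

For an integer $j\ge2$, put
$$a=1-\frac1j,\qquad d=j+t,\qquad \beta=\frac{m_1(L)}a,\qquad \varepsilon=\frac{4\,m_j(L)}{m_j(R)\,m_t(R)} .$$
Condition 3 implies $m_1(L)<1$, and allows us to fix $j$ so that
$$\kappa:=1-\beta-2\varepsilon-\frac1{j-1}>0 .$$

**Lemma 6.** *For every prior $p$ and every $h\ge0$,*
$$A_h(L,p)\le\varepsilon A_{h+d}(R,p)+e_h(p), \tag{8}$$
*where the error term satisfies:*

*(a) $e_h(p)\le\mathbb P_L\big(\theta\le a,\text{ the tape survives }\mathcal T_h(L,p)\text{ to time }h\big)\le1$;*

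*(b) $e_h(p)\le\beta\, m_h(p)$ if $h\ge1$ and $m_1(p)\ge a$.*

*Proof.* Let $\mathcal T=\mathcal T_h(L,p)$. By (4), $A_h(L,p)=\int J\,dL$, where
$$J(\theta)=\sum_{z\in\mathcal T,\ |z|=h}P_\theta(z)-\sum_{z\in\mathcal T^F}P_\theta(z)\,A_{h-|z|}(p,L^z).$$
Put $\varphi(\theta)=\min\{1,(\theta/a)^j\}$, and define $e_h(p)=\int J(1-\varphi)\,dL$.

Let $c=\int\varphi\,dL$. Then $c\le a^{-j}m_j(L)\le4m_j(L)\le\varepsilon\, m_d(R)$. If $c=0$, (8) is immediate. Otherwise let $L'=\varphi L/c$. Both $\varphi$ and $\max(a,\theta)^j$ are nondecreasing, and their product is $\theta^j$. With condition 2, this gives
$$L\preceq L'\preceq L^{S^j}\preceq R^{S^d}.$$

By Lemma 2, replacing $L^z$ by $L'^z$ in $J$ can only increase $J$. After this replacement, $\int J\,dL'$ is one of the candidates in formula (4) for $A_h(L',p)$. Lemma 2 and (3) now give
$$\int J\varphi\,dL\le c\,A_h(L',p)\le\varepsilon\, m_d(R)\,A_h(R^{S^d},p)\le\varepsilon A_{h+d}(R,p).$$
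This proves (8).

Bound (a) holds because $J$ is at most its first sum, and $1-\varphi$ vanishes on $[a,1]$.

For (b), split each word of length $h$ in $\mathcal T$ at its last failure. This gives
$$J(\theta)=\theta^h+\sum_{z\in\mathcal T^F}P_\theta(z)\big[\theta^{h-|z|}-A_{h-|z|}(p,L^z)\big].$$
By (3) and Jensen's inequality, $A_i(p,\cdot)\ge m_i(p)\ge a^i$ for all $i$. So $J(\theta)\le\theta^h$ for $\theta\le a$. Therefore $e_h(p)\le m_1(L)\,a^{h-1}=\beta a^h\le\beta\, m_h(p)$. ∎

### Comparison with a symmetric problem

Take $n\ge2d$. Consider two copies of $R$ at the longer horizon $n+d$, and put
$$\mathcal T=\mathcal T_{n+d}(R,R),\qquad s=\sum_{z\in\mathcal T,\ |z|=n}R(z).$$
Since $S^n\in\mathcal T$, we have $s\ge m_n(R)$. The probability of survival to time $n+d$ is at most $s$. As $A_{n+d}(R,R)\ge0$, formula (4) gives
$$A_{n+d}(R,R)\le s,\qquad \sum_{z\in\mathcal T^F}R(z)\,A_{n+d-|z|}(R,R^z)\le s. \tag{9}$$

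By (8), (9) and Lemma 4, for large $n$,
$$A_n(L,R)\le\varepsilon s+Ce^{-\gamma n}. \tag{10}$$

To bound $A_n(R,L)$ from below, use in (4) the rule $\mathcal T$ truncated at length $n$. By (8) and (9),
$$A_n(R,L)\ge s-\varepsilon s-\sum_{z\in\mathcal T^F,\ |z|\le n}R(z)\,e_{n-|z|}(R^z). \tag{11}$$
We split the last sum into four parts.

**Part 1: $m_1(R^z)\ge a$ and $|z|<n$.** By Lemma 6(b), the summand is at most $\beta R(zS^{n-|z|})$. These padded words are distinct members of $\mathcal T$ of length $n$. The total is at most $\beta s$.

**Part 2: $m_1(R^z)\ge a$ and $|z|=n$.** Write $z=yF$. Then $m_1(R^y)\ge m_1(R^z)\ge a$, so $R(z)\le\frac{1-a}{a}R(yS)$. Since $yS\in\mathcal T$, the total is at most $s/(j-1)$.

**Part 3: $m_1(R^z)<a$ and $|z|>n/2$.** Put $a'=(1+a)/2$. Markov's inequality gives $R^z([0,a'])\ge1-a/a'$. Hence
$$R(z)\le C\,\mathbb P_R(\theta\le a',\text{ the tape begins with }z).$$
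Such a tape survives $\mathcal T$ to time $\lfloor(n+d)/4\rfloor$. Apply Lemma 4 at level $a'$ with $p=q=R$, and sum over the possible lengths of $z$. The total is at most $Cne^{-\gamma n}$.

**Part 4: $m_1(R^z)<a$ and $|z|\le n/2$.** Take $a^*,K$ from Lemma 4 at level $a$. Since $z\in\mathcal T^F$, we have $\delta_{n+d-|z|}(R^z,R)>0$. Also $n+d-|z|\le2(n-|z|)$. For large $n$, Lemma 5 with $2K$ in place of $K$ therefore gives
$$(n-|z|)\,R^z([a^*,1])\ge K.$$
Lemmas 4 and 6(a) yield $e_{n-|z|}(R^z)\le Ce^{-\gamma n}$, uniformly in $z$. Since $\sum_zR(z)\le n$, the total is at most $Cne^{-\gamma n}$.

Subtracting (10) from (11), we obtain
$$\delta_n(R,L)\ge\kappa\, m_n(R)-Cne^{-\gamma n}.$$
Because $1\in\operatorname{supp}R$, we have $m_n(R)^{1/n}\to1$. The right side is therefore positive for large $n$. ∎

## 6. Theorem 2: the upper bound, and the lower bound when $b_i>b$

The proof of Theorem 2 does not use the stay-on-a-winner theorem.

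Write $x_i=1-\theta_i$. For a policy $\pi$, let $N_i$ be its number of pulls of arm $i$, let $Y_\pi$ be its number of failures, and let $r(\pi)$ be $V_n$ minus its value. Then $r(\pi)\ge\mathbb E[Y_\pi-Y_\sigma]$ for every policy $\sigma$. The tail assumption gives, for fixed $\alpha\ge0$,
$$\mathbb E[x_i^\alpha(1-x_i)^M]\asymp M^{-b_i-\alpha},\qquad \mathbb E(x-x_i)^+\le Cx^{b_i+1}. \tag{12}$$

An *$M$-test* of arm $i$ pulls it until its first failure or its $M$-th success. Define two events:

- $H$: the test is passed, that is, tape $i$ begins with $M$ successes.
- $\mathcal N$: $\pi$ would pull arm $i$ fewer than $M$ times if tape $i$ were all successes. This event is independent of arm $i$.

Suppose $\sigma$ starts with the test and replays $\pi$ when the test fails. Then
$$Y_\sigma-Y_\pi\le1\{\pi\text{ sees no failure of arm }i\}\le1_{\mathcal N}\quad\text{on }H^c. \tag{13}$$
Given $H$ and all the parameters, the expected number of failures of arm $i$ is $x_i\,\mathbb E(N_i-M)^+$. Since $\sigma$ has $N_i\ge M$ on $H$, it follows that
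$$\mathbb E[Y_\pi-Y_\sigma;H]\ge\mathbb E[X_\pi-X_\sigma;H],\qquad X:=\sum_{j\ne i}(x_j-x_i)N_j . \tag{14}$$

**Lemma 7.** *For every policy $\pi$ and every arm $i$,*
$$\mathbb P(\pi\text{ sees no failure of arm }i)\le r(\pi)+Cn^{-b/(b_i+1)}.$$

*Proof.* We may assume $n$ is large. Take $M=\lceil n^{1/(b_i+1)}\rceil$. Let $\sigma$ apply the $M$-test to arm $i$ and then replay $\pi$, with one exception. If $H$ occurs and $\pi$ pulls arm $i$ fewer than $M$ times in its first $\lfloor n/2\rfloor$ stages, then $\sigma$ uses only arm $i$ from that point on.

On $H$, the policy $\sigma$ either reads the same entries as $\pi$, or omits the second-half pulls of the other arms. On $H\cap\mathcal N$ it omits at least $n/3$ such pulls. With $x_*=\min_{j\ne i}x_j$, (13) and (14) give
$$r(\pi)\ge-\mathbb P(\mathcal N)+\tfrac n3\,\mathbb E[(x_*-x_i)^+;H\cap\mathcal N]-n\,\mathbb E[(x_i-x_*)^+;H].$$

By (12), the last term has size at most $CnM^{-b_i-b-1}\le CM^{-b}$. In the middle term, restrict to $x_i\le1/M$ and $x_*>K/M$. By independence, that term is at least $c(K-1)\,\mathbb P(\mathcal N,\,x_*>K/M)$.

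Fix $K$ with $c(K-1)\ge2$. Since $\mathbb P(x_*\le K/M)\le CM^{-b}$, we obtain $\mathbb P(\mathcal N)\le r(\pi)+CM^{-b}$. Finally, the event in the lemma lies in $\mathcal N\cup H$, and $\mathbb P(H)\le CM^{-b}$. ∎

**The upper bound.** Pull arm $i$ once and then replay an optimal policy. This adds at most one failure, and only when the optimal policy never pulls arm $i$. Lemma 7 gives $V_n-V_n^i\le Cn^{-b/(b_i+1)}$.

**The lower bound when $b_i>b$.** Let arm 1 be a leader, and let $\pi$ start with arm $i$. Let $\sigma$ apply an $M$-test to arm 1, where $M=\lceil Kn^{1/(b_i+1)}\rceil$.

If the test fails, $\sigma$ replays $\pi$. If it passes, $\sigma$ replays a modification of $\pi$. The modification feeds $\pi$ a simulated independent copy of arm $i$, and pulls arm 1 whenever $\pi$ requests arm 1 or arm $i$. It supplies the entries of tape 1 to $\pi$ in their original order.

For computing expectations, we may identify the copy with arm $i$. On $H$, the modification saves $x_iN_i$ expected failures and adds at most $x_1N_i$. Since $1\le N_i\le n$, (12) gives, for large $n$,
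$$\begin{aligned}
\mathbb E[Y_\pi-Y_\sigma;H]&\ge\mathbb E[(x_i-x_1)^+;H]-n\,\mathbb E[(x_1-x_i)^+;H]\\
&\ge M^{-b}\big(c-CnM^{-b_i-1}\big).
\end{aligned}$$
Fix $K$ so large that the last bracket is at least $c/2$.

By (13) and Lemma 7, the expected loss on $H^c$ is at most $r(\pi)+Cn^{-b/(b+1)}$. Therefore
$$2r(\pi)\ge c\,n^{-b/(b_i+1)}-Cn^{-b/(b+1)}.$$
Since $b_i>b$, this is the required lower bound.

## 7. Theorem 2: the lower bound when $b_i=b$

Put $c_j=C_j$ if $b_j=b$, and $c_j=0$ otherwise. Let arm 1 be a leader, and let $\pi$ be any deterministic policy that starts with arm 2, where $c_2<c_1$. All estimates below are uniform in $\pi$, and sums over $j$ exclude $j=1$.

### Scaling

Fix $\eta\in(0,1)$, and put
$$\tau=n^{1/(b+1)},\qquad M=\lceil\eta\tau\rceil,\qquad D=\lceil\log n\rceil .$$
Let $\nu_{j,n}$ be $\tau^b$ times the law of $\tau x_j$. Then $\nu_{j,n}[0,u]\le Cu^b$, and $\nu_{j,n}[0,u]\to c_ju^b=:\nu_j[0,u]$. Also, locally uniformly in $u$,
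$$n\,\mathbb E(u/\tau-x_j)^+\longrightarrow g_j(u):=\frac{c_ju^{b+1}}{b+1}.$$

Let $H$, $\mathcal N$ and $X$ refer to the $M$-test of arm 1. Write $\mathbb E_u$ and $\mathbb P_u$ for conditioning on $H$ and $x_1=u/\tau$. For any variable $W$,
$$\tau^b\,\mathbb E[W;H]=\int\mathbb E_u[W]\,(1-u/\tau)^M\,\nu_{1,n}(du). \tag{15}$$
The weight $(1-u/\tau)^M$ is at most $e^{-\eta u}$, and converges to it locally uniformly.

Write $o_*(1)$ for a term that tends to 0 locally uniformly in $u$ and is bounded by a fixed polynomial in $u$. Such a term contributes $o(1)$ to (15).

### Step 1: a competing policy

Put $s=\lceil\sqrt{\tau n}\rceil$ and $M'=\lceil\tau/D\rceil$. The policy $\sigma$ applies the $M$-test to arm 1 and replays $\pi$ on $H^c$. On $H$ it proceeds as follows.

1. Pull arm 1 another $s$ times. Let $\hat x_1$ be the failure frequency in these pulls.
2. Apply $M'$-tests, in order, to the arms $j\neq1$ with $g_j(\tau\hat x_1)>1$, until one passes.
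3. If arm $j$ passes, pull it another $s$ times to obtain $\hat x_j$. Use arm $j$ for all remaining pulls if $\hat x_j<\hat x_1$. In every other case use arm 1.

Testing and estimation take $o(n)$ pulls. Let $B_j$ be the event that arm $j$ is tested. It is independent of arm $j$. We bound the three contributions of arm $j$ to $\mathbb E_uX_\sigma$.

Its test produces at most one failure, so it contributes at most $\mathbb P_u(B_j)$.

By (12), its estimation contributes at most $CsM'^{-b-1}=o(1)$.

For the final phase, use
$$(x_j-x_1)\,1\{\hat x_j<\hat x_1\}\le-(x_1-x_j)^++|\hat x_1-x_1|+|\hat x_j-x_j| .$$
Since $M'/\tau\to0$, the first term contributes $-\mathbb P_u(B_j)\,g_j(u)+o_*(1)$. The two error terms contribute at most
$$\frac n{\sqrt s}\,\mathbb E_u\big[(1-x_j)^{M'}(\sqrt{x_1}+\sqrt{x_j})\big]\le CD^{b+1/2}(1+\sqrt u)\sqrt{\tau/s}=o_*(1).$$

We have $\mathbb E_u|\tau\hat x_1-u|\le\sqrt{u\tau/s}\to0$, and an earlier arm passes with probability $o(1)$. Hence
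$$\mathbb P_u(B_j)\,(1-g_j(u))=-(g_j(u)-1)^++o_*(1).$$
Adding the three contributions gives
$$\mathbb E_uX_\sigma\le-\sum_j(g_j(u)-1)^++o_*(1). \tag{16}$$

### Step 2: a lower bound for $\pi$

Let $G_j$ be the position of the first failure on tape $j$. Define two events:

- $P_j$: if tape $j$ is replaced by all successes, $\pi$ pulls arm $j$ at least $D$ times.
- $Q_j$: if tapes 1 and $j$ are both replaced by all successes, $\pi$ makes a $D$-th pull of arm $j$ while it has pulled arm 1 fewer than $M$ times.

Both events are independent of arm $j$, and $Q_j$ is also independent of arm 1. Since $H\cap Q_j\subset P_j$,
$$p_j:=\mathbb P_u(P_j)\ \ge\ q_j:=\mathbb P(Q_j).$$

Put $Z=\sum_j(x_j-x_1)^+(N_j-D)^+$. Pathwise,
$$X_\pi\ge Z+\sum_j\Big[x_j\min(N_j,D)-Dx_1-n(x_1-x_j)^+\,1\{N_j>D\}\Big].$$

The expectation of $x_j\min(N_j,D)$ is the expected number of failures that $\pi$ sees among the first $D$ entries of tape $j$. It sees one on $P_j\cap\{G_j\le D\}$, which has probability $p_j-o(1)$. For $j=2$ it also sees one on $P_2^c\cap\{G_2=1\}$, because $\pi$ starts with arm 2. That event has probability $(1-p_2)\xi$, where $\xi=\mathbb Ex_2\in(0,1)$.

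Next, $\{N_j>D\}\subset P_j\cup\{G_j\le D\}$, and $\mathbb P(G_j\le D\mid x_j)\le Dx_j$. Therefore
$$n\,\mathbb E_u[(x_1-x_j)^+;N_j>D]\le(p_j+Dx_1)\,n\,\mathbb E_u(x_1-x_j)^+=p_j\,g_j(u)+o_*(1).$$

Combine these estimates with (16). Using $p(1-g)+(g-1)^+\ge p(1-g)^+$ for $p\in[0,1]$, together with $g_j\le g_1$ and $p_j\ge q_j$, we get
$$\mathbb E_u[X_\pi-X_\sigma]\ge\mathbb E_uZ+\Big(\sum_jq_j+(1-q_2)\xi\Big)(1-g_1(u))^+-o_*(1).$$
Put $I_\eta=\int(1-g_1(u))^+e^{-\eta u}\,\nu_1(du)$. By (13), (14) and (15),
$$\tau^b\,r(\pi)\ge\Big(\sum_jq_j+(1-q_2)\xi\Big)I_\eta-\tau^b\big(\mathbb P(\mathcal N)-\mathbb E[Z;H]\big)-o(1). \tag{17}$$

### Step 3: the cost of testing arm 1

On $\mathcal N$, consider the play of $\pi$ with tape 1 replaced by all successes. Among the other arms that it pulls more than $D$ times, let $J$ be one with the smallest $x_j$. Such an arm exists for large $n$, and its choice does not involve arm 1.

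On $H\cap\mathcal N$ this play is the actual play, so $Z\ge(n-M-kD)(x_J-x_1)^+$. Define
$$\Phi_n(v)=(n-M-kD)\,\mathbb E[(v/\tau-x_1)^+;H].$$
Integrating out arm 1 gives
$$\mathbb P(\mathcal N)-\mathbb E[Z;H]\le\mathbb E\big[(1-\Phi_n(\tau x_J))^+;\mathcal N\big].$$

The functions $\Phi_n$ are nondecreasing. They converge locally uniformly to
$$\Phi(v)=\int(v-u)^+e^{-\eta u}\,\nu_1(du),$$
which tends to infinity with $v$. For large $n$, the functions $(1-\Phi_n)^+$ therefore have a common bounded support.

We have $\mathcal N\cap\{J=j\}\subset Q_j\cup\{G_j\le D\}$, and $Q_j$ is independent of arm $j$. Hence
$$\begin{aligned}
\tau^b\big(\mathbb P(\mathcal N)-\mathbb E[Z;H]\big)&\le\sum_j\int\Big(q_j+\frac{Dv}\tau\Big)(1-\Phi_n(v))^+\,\nu_{j,n}(dv)\\
&=\sum_jq_j\,\frac{c_j}{c_1}\,I'_\eta+o(1),
\end{aligned}\tag{18}$$
where $I'_\eta=\int(1-\Phi)^+\,d\nu_1$.

As $\eta\downarrow0$, both $I_\eta$ and $I'_\eta$ tend to $I=\int(1-g_1)^+\,d\nu_1\in(0,\infty)$. Since $c_j\le c_1$ for every $j$,
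$$\sum_jq_j\Big(1-\frac{c_j}{c_1}\Big)+(1-q_2)\xi\ \ge\ \min\Big\{1-\frac{c_2}{c_1},\ \xi\Big\}.$$
Insert (18) in (17), let $n\to\infty$, and then let $\eta\downarrow0$. This gives
$$\liminf_{n\to\infty}n^{b/(b+1)}\,(V_n-V_n^2)\ \ge\ I\min\Big\{1-\frac{c_2}{c_1},\ \xi\Big\}>0,$$
which completes the proof of Theorem 2. ∎

## 8. Remarks

**The hypothesis of Theorem 1 is necessary.** Suppose $\mu((\beta,1))=0$ for some $\beta<1$. For large $s$, the function $\theta^s(1-\theta)$ increases on $[0,\beta]$. The prior with counts $(s,2)$ then dominates the prior with counts $(0,1)$ in the order $\preceq$. By Lemmas 1 and 2, the arm with more failures is optimal at every horizon.

**Berry's less-known-arm conjecture.** Berry also conjectured that arm 1 is optimal at *every* horizon when $s_1+f_1\le s_2+f_2$ and its prior mean is at least that of arm 2; see [8] and the later discussion in [5]. We do not prove that statement. Theorem 1 gives it for all large $n$, under the same assumption on $\mu$. Indeed, either $f_1<f_2$, or $f_1\ge f_2$ and $s_1\le s_2$. In the second case $R\preceq L$, and the condition on the means forces $R=L$.
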